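# Subtrajectory clustering without VC-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya, Brüning, Chambers and Driemel gave a bicriteria approximation algorithm for covering a polygonal curve by few short center curves under the Fréchet distance. We give a short, elementary proof of a stronger form of their theorem. It uses no curve simplification, no VC-dimension and no ε-net theorem. We first build a list of segments that covers the curve many times. Counting quadruples of list entries then shows that a small random sample of the list still covers the curve.

## 1. Introduction

Let $P$ be a polygonal curve in $\mathbb R^d$ with $n$ vertices and length $L>0$. Let $\mathbb X^d_\ell$ be the set of polygonal curves with $\ell$ vertices, not necessarily distinct, and let $d_F$ be the Fréchet distance. For $C\subset\mathbb X^d_\ell$, the *radius* $\psi(P,C)$ is the least $\rho$ such that every parameter of $P$ lies in an interval $[s,t]$ with $d_F(P[s,t],c)\le\rho$ for some $c\in C$.

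Throughout, $\Delta,\varepsilon>0$ and $m=\lceil L/(\varepsilon\Delta)\rceil$. We assume that **some set $C^*\subset\mathbb X^d_\ell$ of size $k$ has $\psi(P,C^*)\le\Delta$**. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

### Previous results

The main theorem of Akitaya, Brüning, Chambers and Driemel is the following.

**Theorem A** [2]. *One can compute $C\subset\mathbb X^d_\ell$ with $\psi(P,C)\le(18+\varepsilon)\Delta$ and $|C|=O(k\delta\log(\delta k))$, where $\delta=O(d^2\ell^2\log(d\ell))$. For constant $d$ and $\ell$, this takes expected time $\widetilde O(km^2+mn)$ and space $O(n+m)$.*

Brüning, Conradi and Driemel [5] obtained $O(k\ell\log(k\ell))$ centers and radius $11\Delta$ in fixed dimension. For constant $\ell$, their expected running time is $\widetilde O(k^2n+kn^3)$. A variant runs in time $nk^3$ up to factors polylogarithmic in $n$ and $L/\Delta$.

Both proofs construct special simplifications of $P$, define an auxiliary set system from them, and bound its VC-dimension. They then apply the ε-net theorem [10] within the Brönnimann–Goodrich method [4]. They use an auxiliary system because the natural one can have VC-dimension $\Omega(\log n)$ [2].

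A second line of work uses greedy set cover [6, 12, 7]. It achieves radius $4\Delta$ (van der Hoog, van der Horst and Ophelders [12]), most recently in time $\widetilde O(n^2\ell+\sqrt k\,n^{5/2})$ (Conradi and Driemel [7]). Its bound on the number of centers is $O(k\log n)$, so it does not imply Theorem A.

### What is new

**Theorem 1.** *There is a randomized algorithm, which is not given $k$, that always returns a set $C\subset\mathbb X^d_\ell$ with*
$$\psi(P,C)\le(10+\varepsilon)\Delta\qquad\text{and}\qquad |C|=O(k\ell\log(k\ell)).$$
*It takes expected time $O(d(n+m^2\log^2m))$ and space $O(d(n+m))$. All implied constants are absolute.*

The model is the real RAM with square roots. Theorem 1 implies Theorem A. It also improves the radius and the running time, and its size bound does not depend on the dimension. As in Theorem A, the running time depends polynomially on $m$, which the later algorithms above avoid.

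The main contribution is the proof. One elementary counting statement, Lemma 6, replaces the simplifications, the auxiliary set system, the VC-dimension bound and the ε-net theorem. Apart from the basic properties of $d_F$ listed in Section 2, we use no outside result.

The supporting steps adapt known ideas, and we prove each of them here.

- Equally spaced breakpoints come from [2], the reduction to segments from [5], and power-of-two candidates from [12].
- Lemma 2 is a case of the free-space propagation of Alt and Godau [3].
- Lemma 4 is a multiplicative-weights algorithm organized in passes, in the spirit of [1, 8].
- Rounding a fractional cover with a net appears in [9], and building nets from maximal packings appears in [13].

## 2. Discretization

Write $X\sim_\rho Y$ for $d_F(X,Y)\le\rho$. For polygonal curves, this means that $X$ and $Y$ can be traversed simultaneously, with pauses but no backtracking, while staying within distance $\rho$ [3]. In particular, their first points are within distance $\rho$, and so are their last points. Segments are directed, and segments and subcurves may be single points. We use three standard facts.

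- **Triangle inequality.** If $X\sim_\rho Y\sim_{\rho'}Z$, then $X\sim_{\rho+\rho'}Z$.
- **Cutting and gluing.** If $X\sim_\rho Y$ and $X$ is cut into consecutive pieces $X_i$, then $Y$ can be cut into consecutive pieces $Y_i\sim_\rho X_i$. Conversely, such relations between the pieces give $X\sim_\rho Y$.
- **Segments.** $\overline{ab}\sim_\rho\overline{a'b'}$ if and only if $\|a-a'\|\le\rho$ and $\|b-b'\|\le\rho$.

Assume $\ell\ge2$. The easy case $\ell=1$ is treated in Section 5. Put
$$K=k(\ell-1),\qquad h=\frac{\varepsilon\Delta}{12},\qquad M=12m,\qquad g=\lceil\log_2M\rceil,\qquad r=2\Delta+2h.$$

Parametrize $P$ at constant speed over $[0,M]$, and call the $M$ intervals $[u,u+1]$ with integer $u$ *units*. On each unit, $P$ has length at most $h$. Let $Q:[0,M]\to\mathbb R^d$ linearly interpolate the points $p_u=P(u)$.

On a unit $[u,u+1]$, every point of $P$ or $Q$ is within $h$ of both $p_u$ and $p_{u+1}$, and hence of every point of $\overline{p_up_{u+1}}$. Therefore
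$$X[s,t]\sim_h Q\big[\lfloor s\rfloor,\lceil t\rceil\big]\qquad\text{for }X\in\{P,Q\}\text{ and }s\le t.\tag{1}$$
To see this, let $X$ wait at $s$ until $Q$ reaches $s$, move both together to $t$, and let $X$ wait there.

A segment $c$ **$\rho$-covers** a unit $e$ if $c\sim_\rho Q[i,j]$ for some integers $i<j$ with $e\subseteq[i,j]$. We call $[i,j]$ a *witness*. By (1),
$$\text{if every unit is $\rho$-covered by a segment of $C$, then }\psi(P,C)\le\rho+h.\tag{2}$$
We regard a segment as an element of $\mathbb X^d_\ell$ by repeating a vertex.

**Lemma 2.** *The units that a given segment $\rho$-covers can be found in $O(dM)$ time and $O(M)$ additional space.*

*Proof.* Parametrize the segment $c$ linearly over $[0,1]$, and compute the closed, possibly empty intervals
$$J_u=\{x\in[0,1]:\|c(x)-p_u\|\le\rho\}.$$
Cutting at the vertices of $Q$ shows that $c\sim_\rho Q[i,j]$ if and only if there is a sequence $0=x_i\le\dots\le x_j=1$ with $x_u\in J_u$ for all $i\le u\le j$.

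Among sequences with each term in its own interval, let $\alpha_u$ be the least last term of one of the form $0=x_i\le\dots\le x_u$, over all $i\le u$. Let $\beta_u$ be the greatest first term of one of the form $x_u\le\dots\le x_j=1$, over all $j\ge u$. With $\alpha_{-1}=\min\emptyset=\infty$ and $\beta_{M+1}=\max\emptyset=-\infty$,
$$\alpha_u=\begin{cases}0&\text{if }0\in J_u,\\ \min\{x\in J_u:x\ge\alpha_{u-1}\}&\text{otherwise,}\end{cases}\qquad
\beta_u=\begin{cases}1&\text{if }1\in J_u,\\ \max\{x\in J_u:x\le\beta_{u+1}\}&\text{otherwise.}\end{cases}$$
Two scans compute these values. The unit $[u,u+1]$ is $\rho$-covered exactly when $\alpha_u\le\beta_{u+1}$. ∎

A **candidate** is a segment $\overline{p_ip_j}$ with $j-i\in\{1,2,4,\dots\}$. There are at most $M(g+1)$ candidates.

**Lemma 3.** *There are at most $2K$ candidates that together $r$-cover all units.*

*Proof.* Cut the curves of $C^*$ into their $K$ edges. For each unit $e$, one of these edges $q$ satisfies $q\sim_\Delta P[s,t]$ for an interval $[s,t]$ containing the midpoint of $e$. Assign $e$ to such an edge. It suffices to show that the units assigned to one edge $q$ are $r$-covered by two candidates.

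If any unit is assigned to $q$, then (1) gives integers $i<j$ with $q\sim_{\Delta+h}Q[i,j]$. Let $v$ be the largest power of two not exceeding $j-i$, so that $i\le j-v\le i+v\le j$. Cutting at $j-v$ and $i+v$ gives a prefix $q_1$ and a suffix $q_2$ of $q$, whose union is $q$, matched to $Q[i,i+v]$ and $Q[j-v,j]$ respectively. Comparing endpoints, the candidates $c_1=\overline{p_ip_{i+v}}$ and $c_2=\overline{p_{j-v}p_j}$ satisfy $c_1\sim_{\Delta+h}q_1$ and $c_2\sim_{\Delta+h}q_2$.

Let $e$ be any unit assigned to $q$, with interval $[s,t]$. By cutting, $[s,t]$ is the union of two intervals on which $P$ is within Fréchet distance $\Delta$ of $q_1$ and $q_2$ respectively. One of them contains the midpoint of $e$, so it contains $e$ once its ends are rounded outward. By (1), $c_1$ or $c_2$ covers $e$ with radius $(\Delta+h)+\Delta+h=r$. ∎

## 3. Covering every unit many times

Give each unit weight $1$. The weight of a candidate is the current total weight of the units it $r$-covers. Starting from an empty list $F$, run the following procedure.

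> For $\theta=2^{g-1},2^{g-2},\dots,2^{-5g}$, make one pass over the candidates. At candidate $c$, while the weight of $c$ exceeds $\theta$, append $c$ to $F$ and halve the weight of every unit that $c$ $r$-covers.

Repeated copies of a segment count as different *entries* of $F$.

**Lemma 4.** *The final list has at most $48Kg$ entries, and every unit is $r$-covered by at least $5g$ of them.*

*Proof.* Weights only decrease, so after the pass with threshold $\theta$ every candidate has weight at most $\theta$. Before that pass, every candidate has weight at most $2\theta$. This also holds for the first pass, because $M\le2^g$.

By Lemma 3, the total weight of all units before the pass is therefore at most $4K\theta$. Each new entry removes more than $\theta/2$ of it. So each of the $6g$ passes appends at most $8K$ entries.

Every unit is $r$-covered by some candidate, so its final weight is at most $2^{-5g}$. Its weight was therefore halved at least $5g$ times. ∎

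## 4. Counting quadruples

A random entry of $F$ covers a given unit with probability $\Omega(1/K)$. A union bound over all units would require $O(K\log M)$ samples. We show that, at a larger radius, a union bound over $O(K^4)$ events suffices. The idea is that if the same four segments play the same roles at two units, then $Q$ looks alike around these units.

**Lemma 5.** *Let $c$ be a segment and $Y\sim_r c\sim_r Y'$. If $X$ and $X'$ are prefixes of $Y$ and $Y'$ whose last points are within distance $2r$, then $X\sim_{4r}X'$. The same holds for suffixes whose first points are within distance $2r$.*

*Proof.* By cutting, $X\sim_r\overline{ax}$ and $X'\sim_r\overline{ax'}$, where $a$ is the first point of $c$ and $x,x'\in c$. By symmetry, assume $x\in\overline{ax'}$. The last point of $X$ is within $r$ of $x$ and within $2r+r$ of $x'$. Hence it is within $3r$ of all of $\overline{xx'}$. Waiting at that point gives $X\sim_{3r}\overline{ax'}\sim_rX'$. For suffixes, reverse all curves. ∎

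**Lemma 6.** *Let $F$ be a list of $N$ segments such that every unit is $r$-covered by at least $5g$ entries. Then there is a family $\mathcal H$ of at most $(N/g)^4$ sets, each consisting of $g$ entries, with the following property. Any set of entries that meets every member of $\mathcal H$ $(5r+h)$-covers all units.*

*Proof.* For each unit $e$, fix $5g$ entries that $r$-cover $e$, and fix a witness containing $e$ for each of them. From these entries remove four groups, one after another, breaking ties arbitrarily:

1. $A_1$, the $g$ entries whose witnesses start earliest;
2. $A_2$, the $g$ remaining entries whose witnesses start latest;
3. $A_3$, the $g$ remaining entries whose witnesses end earliest;
4. $A_4$, the $g$ remaining entries whose witnesses end latest.

Let $H_e$ be the set of the $g$ entries left over. Define the *box* of $e$ as
$$B_e=A_1\times A_2\times A_3\times A_4\subseteq F^4.$$

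**Claim.** *If $B_e\cap B_{e'}\ne\emptyset$, then every entry of $H_{e'}$ $(5r+h)$-covers $e$.*

The claim implies the lemma. Take a maximal set $Z$ of units with pairwise disjoint boxes, and put $\mathcal H=\{H_{e'}:e'\in Z\}$. Each box contains $g^4$ of the $N^4$ quadruples, so $|Z|\le(N/g)^4$. By maximality, every box $B_e$ meets $B_{e'}$ for some $e'\in Z$. Then any entry of $H_{e'}$ $(5r+h)$-covers $e$.

To prove the claim, let $(c_1,c_2,c_3,c_4)\in B_e\cap B_{e'}$. Consider the witnesses fixed for $e$. Let $t_1,t_2$ be the starts of the witnesses of $c_1,c_2$, and let $t_3,t_4$ be the ends of the witnesses of $c_3,c_4$. All witnesses contain $e$, so $e\subseteq[t_2,t_3]$. By the choice of the groups, the witness $[i,j]$ of any entry of $H_e$ satisfies
$$t_1\le i\le t_2<t_3\le j\le t_4.\tag{3}$$
Moreover:

- $[t_1,t_2]$ is a prefix of the witness of $c_1$;
- $[t_2,t_3]$ is a suffix of the witness of $c_3$, which starts no later than $t_2$ because $A_2$ was removed before $A_3$;
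- $[t_3,t_4]$ is a suffix of the witness of $c_4$.

Define $t_1',\dots,t_4'$ in the same way from the witnesses fixed for $e'$. The same statements hold for them.

The points $Q(t_2)$ and $Q(t_2')$ are both within $r$ of the first point of $c_2$, so they are within $2r$ of each other. Likewise, $Q(t_3)$ and $Q(t_3')$ are both within $r$ of the last point of $c_3$. Applying Lemma 5 with the segments $c_1$, $c_3$ and $c_4$ in turn gives
$$Q[t_\nu,t_{\nu+1}]\sim_{4r}Q[t'_\nu,t'_{\nu+1}]\qquad\text{for }\nu=1,2,3.\tag{4}$$

Now let $c\in H_{e'}$, with witness $[i',j']$. By (3) for $e'$, we have $i'\in[t_1',t_2']$ and $j'\in[t_3',t_4']$. Cut the first relation in (4) at $i'$ and the third at $j'$, and glue the inner pieces to the second. This gives $s\in[t_1,t_2]$ and $t\in[t_3,t_4]$ with
$$Q[s,t]\sim_{4r}Q[i',j']\sim_r c.$$
Since $e\subseteq[t_2,t_3]\subseteq[s,t]$, rounding outward by (1) shows that $c$ $(5r+h)$-covers $e$. ∎

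## 5. Proof of Theorem 1

For $\ell\ge2$, the algorithm has two steps.

1. Compute $Q$ and build the list $F$ of Section 3. If $F$ ever has more than $M$ entries, stop and return the $M$ edges of $Q$.
2. Let $\lambda=|F|/g$. Draw $\sigma=\lceil\lambda\ln(2\lambda^4)\rceil$ entries of $F$ independently and uniformly. If they $(5r+h)$-cover all units, return them. Otherwise discard them and repeat this step.

**The early stop.** Suppose the algorithm stops in step 1. By (2), the output has radius at most $h$. Lemma 4 gives $M<48Kg$. Since $g\le2\sqrt M$, we get $\sqrt M<96K$, and so $g=O(\log K)$. The output therefore has size at most $M<48Kg=O(K\log K)$. From now on, assume that the algorithm reaches step 2.

**Size and radius.** Lemma 4 gives $5\le\lambda\le48K$, so the output has size at most $\sigma=O(K\log K)$. By (2), its radius is at most
$$5r+2h=10\Delta+12h=(10+\varepsilon)\Delta.$$

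**Number of trials.** By Lemma 4, the list $F$ satisfies the hypothesis of Lemma 6. A sample misses a fixed member of $\mathcal H$ with probability
$$(1-1/\lambda)^\sigma\le\exp(-\sigma/\lambda)\le\frac1{2\lambda^4}.$$
Since $|\mathcal H|\le\lambda^4$, each trial succeeds with probability at least $1/2$. The expected number of trials is at most $2$. The algorithm never needs to compute $\mathcal H$.

**Time and space.** Computing $Q$ takes $O(d(n+M))$ time. Step 1 makes at most $6g$ passes over $O(Mg)$ candidates and applies Lemma 2 once at each visit. Each of its at most $M+1$ appended entries costs a further $O(M)$ time. So building $F$ takes $O(dM^2g^2)$ time, whether or not it stops early.

In step 2 we have $\lambda\le M/g$, so $\sigma=O(M)$. By Lemma 2, a trial takes $O(dM^2)$ time. The total expected time is $O(d(n+m^2\log^2m))$.

Candidates are enumerated by their indices and are not stored. Besides $P$ and $Q$, we store the weights, the list, the sample and a constant number of working arrays, each of length $O(M)$. The space is $O(d(n+m))$.

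**The case $\ell=1$.** Here the centers are points, and we use the usual greedy rule for $k$-center (cf. [11]). Scan $p_0,\dots,p_M$ and keep each point that is more than $2\Delta$ away from all points kept so far. Every kept point is within $\Delta$ of a point of $C^*$, and no two are within $\Delta$ of the same one. So at most $k$ points are kept. Each subcurve $P[u,u+1]$ is within Fréchet distance $2\Delta+h$ of a kept point. This takes $O(d(n+M^2))$ time and $O(d(n+M))$ space. ∎

**Remark (derandomization).** With $O(m\log m)$ extra space, the algorithm can be made deterministic within the same time bound. The scans of Lemma 2 yield witnesses if we store the index $i$ with each $\alpha_u$ and the index $j$ with each $\beta_u$. We can therefore store the five groups of every unit as sorted lists. Two boxes meet exactly when all four pairs of corresponding factors meet, so $Z$ can be built greedily in $O(M^2g)$ time.

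Now repeatedly choose an entry that lies in the most members of $\mathcal H$ not yet met. By averaging, it lies in at least a $1/\lambda$ fraction of them. Hence $\sigma$ choices suffice, and each takes $O(Mg)$ time.
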